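\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent{\bf Proof\ \ }}{\hfill\rule{6.5pt}{6.5pt}\par\medskip}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\PP{\mathcal{P}}
\def\NN{\mathcal{N}}
\def\Ex{\mathbb{E}}
\def\Sg{\mathfrak{S}}
\def\mm{\mathfrak{m}}
\def\kk{\mathbf{k}}
\def\ii{\mathbf{i}}
\def\ww{\mathbf{w}}
\def\ch{\mathcal{CH}}
\def\ot{\otimes}
\def\la{\lambda}
\def\ka{\kappa}
\def\ep{\epsilon}
\def\dd{\partial}
\def\End{\mathrm{End}}
\def\Tr{\mathrm{Tr}}
\def\wt{\mathrm{wt}}

\begin{document}

\title{Higher Cayley-Hamilton identities and minimal polynomials\\
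on non-commutative orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach to every Young diagram $\la$ a matrix $L_\la$ over the Reflection
Equation Algebra of a skew-invertible Hecke symmetry, the parameter $q$ not being
a root of unity. For an arbitrary bi-rank we find all polynomial identities of
$L_\la$ over the characteristic subalgebra and compute the $R$-traces of its
powers. The case of an even symmetry and a one-row diagram is the conjecture of
Gurevich, Leclercq and Saponov on higher Cayley-Hamilton identities.

For even symmetries we then determine the minimal polynomial of $L_\la$ on every
non-commutative orbit, including the resonant, singular and nilpotent ones. If
$q^2$ is positive or transcendental, the multiplicities of its roots are given by
a closed combinatorial formula. We show that this closed formula can fail for
other $q$, and give a rule valid for all $q$ which are not roots of unity.
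\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 17B37, 20C08, 81R50

\section{Introduction}
\label{sec:int}

A polynomial identity with numerical coefficients, satisfied by a matrix over a
non-commutative algebra, is a source of idempotents and hence of projective
modules. For enveloping algebras such identities go back to \cite{Ko}, and their
counterparts for quantum groups can be found in \cite{GZB}. Three questions arise
about any matrix of this kind: what its eigenvalues are, what the traces of its
powers are, and what happens when the eigenvalues collide. We answer them for a
family of matrices over the reflection equation algebra.

Let $R\in\End(V^{\ot2})$ be a skew-invertible Hecke symmetry. Throughout the
paper the ground field is $\CC$ and the parameter $q\ne0$ is not a root of unity.
The {\it reflection equation algebra} (REA) $\LL$ is generated by the entries of a
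matrix $L$ subject to
\begin{equation}
RL_1RL_1=L_1RL_1R,\qquad L_1=L\ot I. \label{RE}
\end{equation}
Suppose first that $R$ is even of rank $p$. Then $L$ satisfies a Cayley-Hamilton
(CH) identity of degree $p$ with central coefficients \cite{GPS1}. Its roots are
denoted $\mu_1,\dots,\mu_p$. Giving them numerical values
$c=(c_1,\dots,c_p)$ defines a quotient $\LL^c$ of $\LL$, called a
{\it non-commutative (NC) orbit}.

Gurevich and Saponov \cite{GS} study the extensions $L_{(m)}$ of $L$ to the
$q$-symmetric powers of $V$. A conjecture from \cite{GLS}, stated in section 6
of \cite{GS}, says that on an orbit with distinct $c_i$ the matrix $L_{(m)}$
satisfies an identity of degree $\binom{m+p-1}{m}$ with the roots
$$
\mu_\kk(c)=q^{2-2m}\sum_{i=1}^pq^{k_i-1}(k_i)_q\,c_i,\qquad
k_i\ge0,\quad k_1+\dots+k_p=m,
$$
where $n_q=(q^n-q^{-n})/(q-q^{-1})$. The conjecture is proved in \cite{GS} for
$p=2$. That paper also gives a formula for the $R$-traces of the powers of
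$L_{(m)}$, the {\it higher Newton identities}. For $p>2$ the formula rests on the
above conjecture and on two more: the faithfulness of the finite dimensional
representations, and the uniqueness of a solution to a certain non-linear system.
Among later results, the closest to ours concern $m=1$. The basic CH and Newton
identities were extended to an arbitrary bi-rank in \cite{GPS2,GPS4}, and the
values of the $\mu_i$ in tensor representations were computed for all even $R$ in
\cite{GSZ}. We are not aware of a published proof of the conjecture for $p\ge3$.

Our first result, Theorem \ref{th:A}, gives the higher CH and Newton identities
with no conjectural input. It holds for any bi-rank and for a matrix $L_\la$
attached to any Young diagram. The roots are labelled by the set $\wt(\la)$ of
weights of the corresponding representation. The theorem also describes all the
identities of $L_\la$, and so shows that the conjectured degree is the least
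possible in the algebra $\LL$.

This does not tell us the least identity on a given orbit, where roots may
coincide and Jordan blocks may appear. Our second and main result, Theorem
\ref{th:B}, determines it for every even $R$, every $\la$ and every
$c\in\CC^p$. If $q^2$ is a positive real or a transcendental number, the minimal
polynomial of $L_\la$ on $\LL^c$ is
\begin{equation}
\mathop{\rm lcm}_{\kk\in\wt(\la)}\bigl(x-\mu_\kk(c)\bigr)^{1+n_c(\kk)},\qquad
n_c(\kk)=\#\{(i,j,a):\ 0\le a<k_i-k_j,\ c_j=q^{2a}c_i\},
\label{closed}
\end{equation}
where $1\le i,j\le p$ and $a\in\ZZ$. For the remaining $q$ the polynomial
(\ref{closed}) still annihilates $L_\la$, but it need not be minimal: this
happens at $q^2=-2$. The theorem covers these values too, in terms of
explicit Laurent polynomials in $q^2$.

Let us indicate the origin of the tools. For enveloping algebras, minimal
polynomials in generalized Verma modules were studied in \cite{OO}, and the link
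between the action of the center and Schubert calculus is due to Soergel
\cite{So}. For the standard quantum groups, projective modules over semisimple
quantum conjugacy classes were described in \cite{Mu} by means of highest weight
modules. A general Hecke symmetry comes with no highest weight theory, and we
work instead with Jucys-Murphy elements and with divided differences
\cite{BGG,KK}. The divided differences we need belong to the $q$-deformed
reflection representation of the affine symmetric group used by Elias
\cite{E,ET}. That this group should govern invariant matrices over the REA is
suggested by the quantum Satake equivalences of \cite{E,CK}. We do not use these
equivalences in the proofs.

Here is the plan. Section \ref{sec:rea} introduces the matrices $L_\la$. In
section \ref{sec:rep} we show that the tensor representations of $\LL$ form a
faithful family, and in section \ref{sec:ch} we deduce the higher identities. The
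rest of the paper deals with even symmetries. Sections \ref{sec:inv} and
\ref{sec:dd} turn the vanishing of a matrix on an orbit into a condition on
divided differences, and this condition is solved in section \ref{sec:min}.

\section{Reflection Equation Algebra and the matrices $L_\la$}
\label{sec:rea}

Put $\zeta=q-q^{-1}$. A Hecke symmetry on a finite dimensional space $V$ is an
operator $R\in\End(V^{\ot2})$ such that $R_1R_2R_1=R_2R_1R_2$ and
$R^2=I+\zeta R$. Here $R_a$ acts in the factors $a,a+1$ of a tensor power. We
assume $R$ to be skew-invertible: there is an operator $\Psi$ with
$\Tr_{(2)}R_{12}\Psi_{23}=P_{13}=\Tr_{(2)}\Psi_{12}R_{23}$, where $P$ is the
flip. Equivalently,
\begin{equation}
R=\sum_\alpha u_\alpha\ot v_\alpha,\qquad
\text{where $\{u_\alpha\}$ and $\{v_\alpha\}$ are bases of $\End(V)$.}
\label{skew}
\end{equation}
Let $B=\Tr_{(1)}\Psi$, $C=\Tr_{(2)}\Psi$ and $\Tr_RM=\Tr(CM)$. The symbol
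$\Tr_{R(a)}$ means the $R$-trace in the factor $a$. We write $H_n$ for the
subalgebra of $\End(V^{\ot n})$ generated by $R_1,\dots,R_{n-1}$. It is a
quotient of the Hecke algebra and is semisimple.

We take the following facts from \cite[sections 2, 3]{GPS3}. The symmetry $R$ has
a {\it bi-rank} $(p|r)$, and the simple $H_n$-modules $M^\ka$ are labelled by the
partitions $\ka\vdash n$ with $\ka_{p+1}\le r$. We call such partitions
{\it hooks}. The operator $R$ commutes with $B\ot B$ and with $C\ot C$, and
\begin{equation}
\Tr_{(1)}B_1R=\Tr_{R(2)}R=I,\qquad
\Tr_{R(2)}R^{\pm1}M_1R^{\mp1}=(\Tr_RM)\,I,\qquad
\zeta\,\Tr\,C=1-q^{2(r-p)}
\label{traces}
\end{equation}
for any matrix $M$. Even symmetries of rank $p$ are those of bi-rank $(p|0)$.

The elements $\Tr_RL^j$ are central in $\LL$. They generate the
{\it characteristic subalgebra} $Z$. In $\LL\ot\End(V^{\ot m})$ put
$$
X_1=L_1,\qquad X_{a+1}=R_aX_aR_a .
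$$
By (\ref{RE}), the matrices $R_a$ and $X_a$ satisfy the relations of the affine
Hecke algebra. Thus the $X_a$ commute with each other, and for any polynomial $F$
in them
\begin{equation}
R_aF=F^{(a)}R_a+\zeta X_{a+1}\frac{F-F^{(a)}}{X_{a+1}-X_a},
\label{Bern}
\end{equation}
where $F^{(a)}$ is $F$ with $X_a$ and $X_{a+1}$ interchanged. Consequently
$$
\EE_m=Z[X_1,\dots,X_m]\,H_m
$$
is a subalgebra of $\LL\ot\End(V^{\ot m})$, and symmetric polynomials in the
$X_a$ are central in it. In particular $\EE_0=Z$.

\begin{definition}
For a hook $\la\vdash m$, $m\ge1$, choose a primitive idempotent $E_\la\in H_m$
of type $\la$ and put
$$
L_\la=q^{2-2m}(X_1+\dots+X_m)E_\la .
$$
We regard $L_\la$ as an element of $\LL\ot\End(E_\la V^{\ot m})$, so that
$L_\la^0=E_\la$.
\end{definition}

Another choice of $E_\la$ gives a matrix conjugate to $L_\la$ by a numerical one.
For $\la=(m)$ the idempotent is the $q$-symmetrizer $S$. Since
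$SX_aS=q^{2a-2}SL_1S$, we get
\begin{equation}
L_{(m)}=q^{1-m}m_q\,SL_1S, \label{Lm}
\end{equation}
which is the matrix constructed in \cite[section 4]{GS} from the split Casimir
element. In the case $q\ne1$ no other diagrams are treated there.

Introduce the series
$$
G_a(t)=1+\zeta\sum_{j\ge1}t^j\,\Tr_{R(a+1)}X_{a+1}^j,\qquad G(t)=G_0(t)\in Z[[t]].
$$
The recursion in the next lemma is known (cf. \cite{IO,GSZ}).

\begin{lemma}\label{lem:G}
For $a\ge1$ we have
\begin{equation}
G_a(t)=G_{a-1}(t)\,\frac{(1-tX_a)^2}{(1-q^2tX_a)(1-q^{-2}tX_a)}. \label{recG}
\end{equation}
Moreover, $\Tr_{R(m+1)}\EE_{m+1}\subset\EE_m$ for all $m\ge0$.
\end{lemma}

\begin{pf}
Let $U=(1-tX_a)^{-1}$ and $U'=(1-tX_{a+1})^{-1}$. From
$R_aX_a=X_{a+1}(R_a-\zeta)$ we get $U'R_a=R_aU+\zeta U(U'-1)$. Hence
$\Tr_{R(a+1)}U'R_a=UG_a$ and
$$
U'-1=R_a(U-1)R_a^{-1}+\zeta U(U'-1)(R_a-\zeta).
$$
Applying $\zeta\Tr_{R(a+1)}$ and using (\ref{traces}), we obtain
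$G_a=G_{a-1}+\zeta^2U(U-1)G_a$. This is (\ref{recG}).

The last claim is clear for $m=0$. For $m\ge1$ we have
$H_{m+1}=H_m+H_mR_mH_m$, and $X_{m+1}$ commutes with $\EE_m$. So $\EE_{m+1}$ is
generated as an $\EE_m$-bimodule by the elements $X_{m+1}^j$ and $X_{m+1}^jR_m$.
Their partial traces lie in $Z[X_1,\dots,X_m]$ by the formulae just obtained.
\end{pf}

\section{Tensor representations and spectral variables}
\label{sec:rep}

Let $J_1=I$ and $J_{a+1}=R_aJ_aR_a$ be the Jucys-Murphy elements. Since they
commute, the rule
$$
\rho_N:\ L\mapsto J_{N+1}\in\End(V^{\ot N})\ot\End(V),\qquad N\ge0,
$$
defines a representation of $\LL$ in $V^{\ot N}$ which commutes with $H_N$
(cf. \cite{GPS3,GSZ}). Applied to $\LL\ot\End(V^{\ot m})$, it sends $R_a$ to
$R_{N+a}$ and $X_a$ to $J_{N+a}$. Write $\rho=(\rho_N)_{N\ge0}$. The algebra
$\LL$ is graded. We denote its components by $\LL_d$ and put
$\LL_{\le d}=\LL_0+\dots+\LL_d$.

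We shall use the relative norm \cite{J}
$$
\NN_n^N(b)=\sum_wR_w\,b\,R_{w^{-1}},
$$
where $w$ runs over the shortest representatives of the cosets in $\Sg_N/\Sg_n$
and $R_w$ is the standard element of $H_N$ attached to $w$. The norm sends
operators commuting with $H_n$ to operators commuting with $H_N$, and
$\NN_n^N\NN_{n'}^n=\NN_{n'}^N$. By semisimplicity $\NN_0^N(I)$ is invertible, so
the image of $\NN_0^N$ is the whole commutant of $H_N$. For
$b\in\End(V^{\ot(d+m)})$ define the sequence
$$
\Gamma_d(b)=\Bigl(\NN_{N-d}^N\bigl(I^{\ot(N-d)}\ot b\bigr)\Bigr)_{N\ge0}
\in\prod_{N\ge0}\End(V^{\ot(N+m)}),
$$
whose terms with $N<d$ are zero by convention.

\begin{proposition}\label{prop:faith}
For every $d$ and $m$ we have
\begin{equation}
\rho\bigl(\LL_{\le d}\ot\End(V^{\ot m})\bigr)=
\sum_{j\le d}\Gamma_j\bigl(\End(V^{\ot(j+m)})\bigr). \label{image}
\end{equation}
The map
\begin{equation}
(\rho_0,\dots,\rho_d):\ \LL_{\le d}\to\bigoplus_{N\le d}\End_{H_N}(V^{\ot N})
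\label{bij}
\end{equation}
is bijective. In particular, $\rho$ is injective and
$\dim\LL_d=\dim\End_{H_d}(V^{\ot d})$.
\end{proposition}

\begin{pf}
{\bf Step 1.} The maps $v\mapsto avb$ span all linear maps of $\End(V)$. So, by
(\ref{skew}), the products $a_1Rb_1$ span $\End(V^{\ot2})$, and so do the
products $a_2Rb_2$. Induction on $d$ now shows that both maps
\begin{equation}
a\ot b\mapsto(a\ot I)R_d\cdots R_1(b\ot I^{\ot d}),\qquad
a\ot b\mapsto(I^{\ot d}\ot b)R_d\cdots R_1(I\ot a)
\label{two}
\end{equation}
from $\End(V^{\ot d})\ot\End(V)$ to $\End(V^{\ot(d+1)})$ are surjective, hence
bijective.

Put $Y_d=X_1\cdots X_d$. Then $Y_{d+1}=Y_dR_d\cdots R_1L_1R_1\cdots R_d$. As the
first map in (\ref{two}) is bijective, it follows by induction that the entries
of $Y_d$ span $\LL_d$. But $Y_d$ commutes with $H_d$. Therefore
\begin{equation}
\dim\LL_d\le\dim\End_{H_d}(V^{\ot d}). \label{upper}
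\end{equation}

{\bf Step 2.} It suffices to prove (\ref{image}) for $m=0$. The operator
$J_{N+1}$ commutes with $H_N$, so it can be moved under the sign $\NN_{N-d}^N$.
Substitute there
$$
J_{N+1}=R_N\cdots R_{N-d+1}\,J_{N-d+1}\,R_{N-d+1}\cdots R_N,\qquad
J_{n+1}=I+\zeta\,\NN_{n-1}^n(R_n)\quad(n\ge1).
$$
For $a\in\End(V^{\ot d})$ this gives
$$
\rho(L)\,(\Gamma_d(a)\ot I)=\Gamma_d\bigl(J_{d+1}(a\ot I)\bigr)+
\zeta\,\Gamma_{d+1}\bigl(R_1\cdots R_dR_{d+1}R_d\cdots R_1(I\ot a\ot I)\bigr).
$$
Apply a linear form in the last tensor factor. By (\ref{skew}), this replaces
$R_{d+1}$ by an arbitrary operator in the factor $d+1$. Since the second map in
(\ref{two}) is surjective, (\ref{image}) follows by induction on $d$.

{\bf Step 3.} The terms of $\Gamma_j(a)$ with $N<j$ vanish, and the term with
$N=j$ runs over all of $\End_{H_j}(V^{\ot j})$. Hence (\ref{bij}) is surjective.
By (\ref{upper}) it is bijective.
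\end{pf}

Next we describe $Z$. Put $\ep_i=1$ for $1\le i\le p$ and $\ep_i=-1$ for
$p<i\le p+r$, and let $\PP=\CC[\mu_1,\dots,\mu_{p+r}]$. We divide the cells
available to hooks into $p+r$ {\it strips}. The strip $i\le p$ is the $i$-th row,
and the strip $p+j$ is the part of the $j$-th column below the $p$-th row. For a
hook $\ka$, let $\mu_i(\ka)$ be $q^2$ raised to the content of the first cell of
the strip $i$ which is not in $\ka$. Thus
$$
\mu_i(\emptyset)=q^{2(1-i)}\quad(i\le p),\qquad
\mu_{p+j}(\emptyset)=q^{2(j-1-p)},
$$
and adding a cell in the strip $i$ multiplies $\mu_i$ by $q^{2\ep_i}$.

We use the seminormal form of Hecke algebra modules (see \cite{Ra}). For a
standard tableau $T$, the symbol $E_T$ denotes the primitive idempotent on which
$J_a$ acts as $q^2$ raised to the content of the cell containing $a$. The
parametrization in the next proposition is that of \cite{GPS4}. For $r=0$ it
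coincides with the one in \cite[section 5]{GS}, and the values $\mu_i(\ka)$ were
found in \cite{GSZ}.

\begin{proposition}\label{prop:Z}
There is an injective homomorphism $Z\to\PP$ such that
\begin{equation}
G(t)\mapsto\prod_{i=1}^{p+r}\frac{1-q^{-2\ep_i}\mu_it}{1-\mu_it}. \label{param}
\end{equation}
If $T$ is a tableau of a hook shape $\ka\vdash N$, then
$\rho_N(z)E_T=z(\mu(\ka))E_T$ for all $z\in Z$.
\end{proposition}

\begin{pf}
By (\ref{traces}), $\rho_0(G)=(1-q^{2(r-p)}t)/(1-t)$. This is the value of the
product (\ref{param}) at $\mu(\emptyset)$. Replacing $\mu_i$ by
$q^{2\ep_i}\mu_i$ multiplies the product by
$$
\frac{(1-t\mu_i)^2}{(1-q^2t\mu_i)(1-q^{-2}t\mu_i)}.
$$
Since $\rho_N(G)=\rho_0(G_N)$, formula (\ref{recG}) shows that $\rho_N(G)$ acts
on $E_T$ by the value of the product at $\mu(\ka)$. The points $\mu(\ka)$ are
Zariski dense, because $q$ is not a root of unity. By Proposition
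\ref{prop:faith}, the coefficients of $G(t)$ and those of the product therefore
satisfy exactly the same polynomial relations.
\end{pf}

From now on $Z$ is identified with its image in $\PP$. Taking the logarithm of
(\ref{param}), we see that $Z$ is generated by the sums
$\sum_i\ep_i(q^{-\ep_i}\mu_i)^j$, $j\ge1$. For $r=0$ this means
$Z=\PP^{\Sg_p}$. In general, by \cite{St}, $Z$ consists of the
$\Sg_p\times\Sg_r$-invariant polynomials which become independent of $t$ after
the substitution $\mu_1=qt$, $\mu_{p+1}=q^{-1}t$ (no condition if $pr=0$). In
particular, it contains every invariant multiple of
$$
\Pi=\prod_{i\le p<j}(q^{-1}\mu_i-q\mu_j).
$$

\section{Cayley-Hamilton and Newton identities for all diagrams}
\label{sec:ch}

Let $\kk=(k_1,\dots,k_{p+r})$ be a vector of non-negative integers with the sum
$|\kk|=m$. In the notation of \cite{Ma}, put
$$
K_{\la\kk}=\langle s_\la,\ h_{k_1}\cdots h_{k_p}\,e_{k_{p+1}}\cdots
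e_{k_{p+r}}\rangle,\qquad \wt(\la)=\{\kk:\ K_{\la\kk}\ne0\}.
$$
These are the weight multiplicities and the weights of the $gl(p|r)$-module
labelled by $\la$. For $r=0$ the $K_{\la\kk}$ are the Kostka numbers. Define
$$
\mu_\kk=q^{2-2m}\sum_iq^{\ep_i(k_i-1)}(k_i)_q\,\mu_i,\qquad
\ch_\la(x)=\prod_{\kk\in\wt(\la)}(x-\mu_\kk),
$$
$$
d_\kk=\prod_i\ep_i^{k_i}
\prod_{\substack{i<j\\ \ep_i=\ep_j}}
\frac{q^{\ep_i(k_i-k_j)}\mu_i-q^{\ep_i(k_j-k_i)}\mu_j}{\mu_i-\mu_j}
\prod_{i\le p<j}
\frac{q^{-1}\mu_i-q\mu_j}{q^{k_i+k_j-1}\mu_i-q^{1-k_i-k_j}\mu_j}.
$$
Let $\tau^\kk$ be the automorphism $\mu_i\mapsto q^{2\ep_ik_i}\mu_i$ of $\PP$.

\begin{theorem}\label{th:A}
Let $R$ be a skew-invertible Hecke symmetry of bi-rank $(p|r)$ and let
$\la\vdash m$ be a hook.

{\rm (i)} A polynomial $f\in Z[x]$ satisfies $f(L_\la)=0$ if and only if it is
divisible by $\ch_\la$ in $\PP[x]$. In particular, $\Pi\cdot\ch_\la$ belongs to
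$Z[x]$ and annihilates $L_\la$. If $R$ is even, the ideal of all identities of
$L_\la$ is generated by the monic polynomial $\ch_\la$.

{\rm (ii)} For all $s\ge0$,
\begin{equation}
q^{m(p-r)}\,\Tr_{R(1\dots m)}L_\la^s=
\sum_{\kk\in\wt(\la)}K_{\la\kk}\,d_\kk\,\mu_\kk^s. \label{Newton}
\end{equation}
\end{theorem}

We first describe the action of $\EE_m$ in the tensor representations. The
algebra $\rho_N(\EE_m)$ lies in the centralizer of $H_N$ in $H_{N+m}$. The simple
modules of this centralizer are the skew modules
$M^{\nu/\ka}={\rm Hom}_{H_N}(M^\ka,M^\nu)$, where $\ka\subset\nu$ are hooks of
sizes $N$ and $N+m$. By Proposition \ref{prop:faith}, an element of $\EE_m$ is
zero if and only if it acts by zero in all these modules.

The seminormal basis of $M^{\nu/\ka}$ is labelled by standard skew tableaux. We
record a tableau by the sequence $\ii=(i_1,\dots,i_m)$ of the strips containing
its successive cells, and write $v_\ii$ for the basis vector. The weight of
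$\ii$ is the vector $\kk$ counting the cells of $\nu/\ka$ in each strip. For a
polynomial $F$ in $X_1,\dots,X_m$ with coefficients in $Z$, let $F[\ii]\in\PP$ be
the result of the substitution
$$
X_a\mapsto q^{2\ep_{i_a}n_a}\mu_{i_a},\qquad n_a=\#\{b<a:\ i_b=i_a\}.
$$
By Proposition \ref{prop:Z},
\begin{equation}
F\,v_\ii=F[\ii](\mu(\ka))\,v_\ii. \label{diag}
\end{equation}
If $F$ is symmetric, $F[\ii]$ depends only on the weight and is denoted $F[\kk]$.

Call $\ka$ {\it admissible} if each of its first $p$ rows and each of its first
$r$ columns is longer than the next one by more than $m$. For such $\ka$ every
sequence $\ii$ occurs for some $\nu$, and the pieces of $\nu/\ka$ in different
strips have no common rows or columns. The points $\mu(\ka)$ with $\ka$
admissible are still Zariski dense.

\begin{lemma}\label{lem:sym}
Let $F$ be a symmetric polynomial in $X_1,\dots,X_m$ with coefficients in $Z$.
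Then $FE_\la=0$ if and only if $F[\kk]=0$ for all $\kk\in\wt(\la)$.
\end{lemma}

\begin{pf}
The rank of $E_\la$ in $M^{\nu/\ka}$ is the Littlewood-Richardson coefficient
$\langle s_{\nu/\ka},s_\la\rangle$. If a skew diagram is cut between two
consecutive rows and the parts are moved apart, a Littlewood-Richardson tableau
remains such a tableau. So the coefficient of $s_\la$ does not decrease. By
transposition, the same holds for a cut between two columns. Cutting $\nu/\ka$
into its strips, we get
$$
\langle s_{\nu/\ka},s_\la\rangle\le K_{\la\kk},
$$
with equality for admissible $\ka$. By (\ref{diag}), the inequality gives the
``if'' part. The equality and Zariski density give the converse.
\end{pf}

\noindent{\bf Proof of Theorem \ref{th:A}\ \ }
For $F=q^{2-2m}(X_1+\dots+X_m)$ we have $F[\kk]=\mu_\kk$. The linear forms
$\mu_\kk$ are pairwise distinct, so the divisibility criterion follows from Lemma
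\ref{lem:sym}. The other claims of (i) hold because $\ch_\la$ is
$\Sg_p\times\Sg_r$-invariant.

To prove (ii), let $\mathbf e_i$ be the coordinate vectors. The definition of
$d_\kk$ gives, factor by factor,
\begin{equation}
d_{\mathbf e_i}=\ep_i\prod_{j\ne i}
\frac{q^{\ep_j}\mu_i-q^{-\ep_j}\mu_j}{\mu_i-\mu_j},\qquad
d_{\kk+\mathbf e_i}=d_\kk\cdot\tau^\kk(d_{\mathbf e_i}). \label{cocycle}
\end{equation}
The partial fraction expansion of (\ref{param}) is
$1+\zeta q^{r-p}\sum_id_{\mathbf e_i}\mu_it/(1-\mu_it)$. Let $T$ have shape
$\ka\vdash N$ and suppose that the $\mu_i(\ka)$ are distinct. We have
$E_T=\sum E_{T'}$, the sum being over the extensions of $T$ by one cell, and
$J_{N+1}E_{T'}=\mu_i(\ka)E_{T'}$ if the new cell is in the strip $i$. Comparing
the residues of $\rho_N(G(t))E_T$, we find
\begin{equation}
\Tr_{R(N+1)}E_{T'}=q^{r-p}\,d_{\mathbf e_i}(\mu(\ka))\,E_T. \label{onestep}
\end{equation}

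Now let $\ka$ be admissible. Expand $\rho_N(L_\la^s)E_T$ in the matrix units
$E_{T'T''}$ of $H_{N+m}$, where $T'$ and $T''$ extend $T$. The partial trace
$H_{n+1}\to H_n$ is an $H_n$-bimodule map. Hence it sends $E_{T'T''}$ to a
multiple of the matrix unit of the two truncated tableaux, and to zero if these
have different shapes. So the units with $T'\ne T''$ are killed by
$\Tr_{R(N+1\dots N+m)}$. By (\ref{onestep}) and (\ref{cocycle}), a diagonal unit
of weight $\kk$ is sent to $q^{m(r-p)}d_\kk(\mu(\ka))E_T$. Finally, the trace of
$L_\la^s$ in $M^{\nu/\ka}$ is $K_{\la\kk}\,\mu_\kk(\mu(\ka))^s$.

The left hand side of (\ref{Newton}) belongs to $Z$ by Lemma \ref{lem:G}. We have
shown that it agrees with the right hand side on a Zariski dense set, so the two
are equal.\hfill\rule{6.5pt}{6.5pt}
\medskip

The results of \cite{GS} are stated for the modified REA. This is the algebra
$\LL$ with the generating matrix $\bar L=L+\hbar\zeta^{-1}I$, whose eigenvalues
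are $\bar\mu_i=\mu_i+\hbar\zeta^{-1}$. Let $\bar L_{(m)}$ be given by (\ref{Lm})
with $\bar L$ in place of $L$. The following corollary contains the conjecture.

\begin{corollary}\label{cor:conj}
Let $R$ be even of rank $p$. Then $\prod_{|\kk|=m}(\bar L_{(m)}-\bar\mu_\kk)=0$,
where
$$
q^{m-1}\bar\mu_\kk=\sum_{i=1}^pq^{k_i-m}(k_i)_q\,\bar\mu_i+
\hbar\sum_{j=2}^pq^{k_1+\dots+k_j-m}(k_j)_q(k_1+\dots+k_{j-1})_q .
$$
There is no non-zero identity over $Z$ of degree less than $\binom{m+p-1}{m}$.
Moreover,
$$
q^{mp}\,\Tr_{R(1\dots m)}\bar L_{(m)}^s=\sum_{|\kk|=m}\bar\mu_\kk^s\prod_{i<j}
\frac{q^{k_i-k_j}\bar\mu_i-q^{k_j-k_i}\bar\mu_j-\hbar(k_i-k_j)_q}
{\bar\mu_i-\bar\mu_j}.
$$
\end{corollary}

\begin{pf}
Here $K_{(m)\kk}=1$ for all $\kk$, and
$\bar L_{(m)}=L_{(m)}+\hbar\zeta^{-1}q^{1-m}m_qS$. The equality
$\bar\mu_\kk=\mu_\kk+\hbar\zeta^{-1}q^{1-m}m_q$ is the telescoping identity
$$
q^{2m}-1-\sum_i(q^{2k_i}-1)=\sum_{j\ge2}(q^{2k_j}-1)(q^{2(k_1+\dots+k_{j-1})}-1).
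$$
It remains to apply Theorem \ref{th:A}.
\end{pf}

The trace on the symmetric power in \cite{GS} is normalized so that the right
hand side of the last formula of the corollary acquires the factor $q^{-p}$.

\section{Invariant matrices and the passage to an orbit}
\label{sec:inv}

In the rest of the paper $R$ is even of rank $p\ge2$. (If $p=1$, then $\dim V=1$
and all our matrices are scalars.) Fix any point $c\in\CC^p$. Let
$\mm\subset Z=\PP^{\Sg_p}$ be the ideal of symmetric polynomials vanishing at
$c$. The NC orbit is $\LL^c=\LL/\mm\LL$.

Most orbits are not seen in the representations $\rho_N$. The next proposition
allows us to study them inside the algebra $\EE_m$.

\begin{proposition}\label{prop:split}
There is a $Z$-linear projection of $\LL\ot\End(V^{\ot m})$ onto $\EE_m$.
Consequently, an element of $\EE_m$ vanishes on $\LL^c$ if and only if it belongs
to $\mm\EE_m$.
\end{proposition}

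\begin{pf}
{\bf Step 1.} For $r=0$ the numbers $\mu_i(\ka)$ are always distinct. So
(\ref{onestep}) gives, for a tableau $T$ of shape $\ka\vdash n$ with at most $p$
rows,
$$
\Tr(C^{\ot n}E_T)=q^{-pn}\prod_{i<j}\frac{(\ka_i-\ka_j+j-i)_q}{(j-i)_q}\ne0 .
$$
Passing from $R$ to $PRP$ and reversing the order of the tensor factors
interchanges $B$ and $C$. Hence the form $\theta_n(b)=\Tr(B^{\ot n}b)$ is also
non-zero on all primitive idempotents of $H_n$. It satisfies
$\theta_n(hb)=\theta_n(bh)$ for $h\in H_n$, so it is a non-degenerate trace on
$H_n$. Define $\Ex_n:\End(V^{\ot n})\to H_n$ by
$$
\theta_n(h\,\Ex_n(b))=\theta_n(hb)\qquad\text{for all }h\in H_n.
$$
This is a projection and an $H_n$-bimodule map. By (\ref{traces}), the operation
$\Tr_{(1)}B_1(\cdot)$ maps $H_{n+1}$ to $H_n$. Therefore
$\Ex_{n+1}(I\ot b)=I\ot\Ex_n(b)$.

Apply the maps $\Ex_{N+m}$ termwise to sequences and call the resulting map
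$\Ex$. The properties just listed give
$\Ex\,\Gamma_d(b)=\Gamma_d(\Ex_{d+m}b)$. By Proposition \ref{prop:faith}, $\Ex$
induces a projection of $\LL\ot\End(V^{\ot m})$ which preserves each subspace
$\LL_{\le d}\ot\End(V^{\ot m})$. It is $Z$-linear and fixes $\EE_m$ pointwise,
because $\rho_N(\EE_m)\subset H_{N+m}$.

Let $\mathcal I_d$ be the image of $\LL_{\le d}\ot\End(V^{\ot m})$ under $\Ex$,
and let $\mathcal C_j$ be the centralizer of $H_j$ in $H_{j+m}$. The bijection
(\ref{bij}) embeds $\mathcal I_d$ into $\bigoplus_{j\le d}\mathcal C_j$. To
conclude that $\mathcal I_d\subset\EE_m$, it is therefore enough to prove for all
$d$ that
\begin{equation}
\dim\Bigl(\EE_m\cap\bigl(\LL_d\ot\End(V^{\ot m})\bigr)\Bigr)\ge\dim\mathcal C_d .
\label{lower}
\end{equation}

{\bf Step 2.} Consider the map
$$
\Phi:\End(V^{\ot(m+d)})\to\LL_d\ot\End(V^{\ot m}),\qquad
\Phi(b)=\Tr_{R(m+1\dots m+d)}\bigl(bX_{m+1}\cdots X_{m+d}\bigr).
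$$
We have $X_{m+1}\cdots X_{m+d}=\beta Y_d\beta'$, where
$\beta=(R_m\cdots R_1)(R_{m+1}\cdots R_2)\cdots(R_{m+d-1}\cdots R_d)$ and
$\beta'$ is the same word read backwards. For $a\in\End(V^{\ot d})$, repeated use
of the middle formula in (\ref{traces}) gives
$$
\Phi\bigl(\beta'^{-1}(a\ot I^{\ot m})\beta^{-1}\bigr)=
\Tr_{R(1\dots d)}(aY_d)\cdot I^{\ot m}.
$$
The entries of $Y_d$ span $\LL_d$, the matrix $C$ is invertible \cite{GPS3}, and
$\Phi$ commutes with left multiplication by $\End(V^{\ot m})$. Hence $\Phi$ is
surjective.

Let $H'$ be the algebra generated by $R_{m+1},\dots,R_{m+d-1}$. It commutes with
$X_{m+1}\cdots X_{m+d}$, so $\Phi(hb)=\Phi(bh)$ for $h\in H'$. Since $H'$ is
semisimple, $\Phi$ remains surjective on the commutant of $H'$, which is
$\End(V^{\ot m})\ot\End_{H_d}(V^{\ot d})$. By the dimension formula of
Proposition \ref{prop:faith}, $\Phi$ is injective on this commutant. The
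centralizer of $H'$ in $H_{m+d}$ has dimension $\dim\mathcal C_d$, because $H'$
is conjugate to $H_d$. By Lemma \ref{lem:G}, $\Phi$ maps it into $\EE_m$. This
proves (\ref{lower}).

The last claim follows by applying the projection to
$\mm\LL\ot\End(V^{\ot m})$.
\end{pf}

\section{Divided differences and a vanishing criterion}
\label{sec:dd}

The facts on Coxeter groups and affine permutations used below can be found in
\cite{BB}. Let $\widetilde W$ be the group of bijections $w$ of $\ZZ$ with
$w(i+p)=w(i)+p$. Let $\pi(i)=i+1$, and let $s_i$ interchange $i+np$ with
$i+1+np$ for all $n$. The $s_i$ generate the affine symmetric group $W$, and
$\widetilde W=W\rtimes\langle\pi\rangle$. The length $\ell$ and the Bruhat order
are carried over from $W$ to each coset $W\pi^m$.

Extend the indices of $\mu_i$ and $c_i$ to all integers by
$$
\mu_{i+p}=q^2\mu_i,\qquad c_{i+p}=q^2c_i .
$$
Then $\widetilde W$ acts on $\PP$ by $w(\mu_i)=\mu_{w(i)}$, and
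$(wg)(c)=g(c\circ w)$. The automorphism $\tau^\kk$ corresponds to the
permutation $i\mapsto i+pk_i$, $1\le i\le p$. Put
$$
\dd_i=\frac{1}{\mu_i-\mu_{i+1}}\,(1-s_i),\qquad i\in\ZZ.
$$
The sign $\doteq$ will mean equality up to an integer power of $q^2$. We have
$\dd_{i+p}\doteq\dd_i$, $\pi\dd_i=\dd_{i+1}\pi$, $\dd_i^2=0$ and
\begin{equation}
s_i=1-(\mu_i-\mu_{i+1})\dd_i,\qquad \dd_i(fg)=s_i(f)\,\dd_ig+(\dd_if)\,g.
\label{Leib}
\end{equation}
Any $p$ consecutive $\mu_i$ are coordinates on $\CC^p$, and in these coordinates
the $p-1$ operators between them are the usual divided differences. So the braid
relations hold up to $\doteq$. For every $w$ we fix a reduced word
$w=s_{i_1}\cdots s_{i_n}\pi^m$ and put
$\dd_w=\dd_{i_1}\cdots\dd_{i_n}\pi^m$. Up to $\doteq$ this operator does not
depend on the word, and the product along a non-reduced word is zero.

The next lemma is an instance of the method of generalized invariants of
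\cite{KP}. It uses in an essential way that $q$ is not a root of unity.

\begin{lemma}\label{lem:onto}
For any finite set $\Omega\subset W\pi^m$ the map
$$
\Theta:\PP\ot\PP\to\PP^{\,\Omega},\qquad a\ot b\mapsto(a\,\dd_wb)_{w\in\Omega}
$$
is surjective.
\end{lemma}

\begin{pf}
We may assume $m=0$. The ideal $(e)$ generated by $e=\mu_1\cdots\mu_p$ is
$W$-stable. We claim that a homogeneous polynomial $f$ of degree $d$, killed by
all $\dd_w$ with $w\in W$ and $\ell(w)=d$, lies in $(e)$. This is clear for
$d=0$. If $d>0$, then $\dd_if\in(e)$ for all $i$ by induction, so $f$ is
$W$-invariant modulo $e$. The group $W$ contains all $\tau^\kk$ with
$\kk\in\ZZ^p$, $\sum k_i=0$. On a non-constant monomial not divisible by $e$,
these elements act by a non-trivial character. Hence $f\in(e)$, as claimed.

Thus the map $f\mapsto(\dd_wf)_{\ell(w)=d}$ on polynomials of degree $d$ has rank
at least $\dim(\PP/(e))_d$. By Bott's formula,
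$$
\sum_{w\in W}t^{\ell(w)}=\frac{1-t^p}{(1-t)^p},
$$
which is also the Hilbert series of $\PP/(e)$. So the map is surjective. Choose
homogeneous $b_v$ of degree $\ell(v)$ such that $\dd_vb_v=1$ and $\dd_wb_v=0$ for
the other $w$ of the same length. Longer $w$ kill $b_v$ by degree. The matrix
$(\dd_wb_v)_{w,v\in\Omega}$ is therefore unitriangular.
\end{pf}

Let $\la\vdash m$ have at most $p$ rows, and let $a_1,\dots,a_l$ be the lengths
of its columns. By the Gale-Ryser theorem \cite[I.6--7]{Ma}, $\wt(\la)$ consists
of the sums of $l$ vectors with entries $0$ and $1$, the $j$-th of which has
$a_j$ ones. Since $\pi^a\in\tau^{(1^a,0^{p-a})}\Sg_p$, this means that
\begin{equation}
\Omega_\la:=\bigcup_{\kk\in\wt(\la)}\tau^\kk\Sg_p=
\Sg_p\pi^{a_1}\Sg_p\pi^{a_2}\cdots\Sg_p\pi^{a_l}\Sg_p . \label{Omega}
\end{equation}
Any word can be reduced by deleting letters $s_i$. So every $w\in\Omega_\la$ has
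a reduced expression
\begin{equation}
w=u_1\pi^{a_1}\cdots u_l\pi^{a_l}u_{l+1},\qquad u_j\in\Sg_p. \label{redw}
\end{equation}
Its subwords have the same form. Hence $v\le w\in\Omega_\la$ implies
$v\in\Omega_\la$.

Put $y_j=\mu_1^j+\dots+\mu_p^j$. Define a homomorphism $g\mapsto g^\sharp$ from
$Z$ to symmetric polynomials in the $X_a$ over $Z$ by
$$
y_j^\sharp=y_j+(q^{2j}-1)(X_1^j+\dots+X_m^j),\qquad 1\le j\le p .
$$
Summing geometric progressions, we get $g^\sharp[\kk]=\tau^\kk g$ for all
$g\in Z$.

\begin{proposition}\label{prop:crit}
Let $g\in Z$. The matrix $g^\sharp E_\la$ vanishes on the orbit $\LL^c$ if and
only if $(\dd_wg)(c)=0$ for all $w\in\Omega_\la$.
\end{proposition}

\begin{pf}
{\bf Step 1: sufficiency.} If $f\in\PP$ and $(\dd_uf)(c)=0$ for all
$u\in\Sg_p$, then $f\in\mm\PP$. Indeed, expand $f$ in the Schubert basis of $\PP$
over $Z$ and apply the $\dd_u$ in the order of decreasing length. This shows that
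all the coefficients vanish at $c$. Now $\dd_u\dd_w$ is zero or $\doteq\dd_{uw}$,
so the hypothesis gives $\dd_wg\in\mm\PP$ for all $w\in\Omega_\la$.

By Lemma \ref{lem:onto}, there are $f_\alpha\in\mm\PP$ and $b_\alpha\in\PP$ with
$\dd_wg=\sum f_\alpha\,\dd_wb_\alpha$ for all $w\in\Omega_\la$. By (\ref{Leib}),
the operator $w$ is a $\PP$-linear combination of the $\dd_v$ with $v\le w$.
Therefore
$$
w(g)=\sum_\alpha f_\alpha\,w(b_\alpha),\qquad w\in\Omega_\la .
$$
Replace $w$ by $u^{-1}wu'$, apply $u$, and average over $u,u'\in\Sg_p$. We obtain
a relation of the same form with $f_\alpha\in\mm$ and $b_\alpha\in Z$. By Lemma
\ref{lem:sym}, $g^\sharp E_\la=\sum f_\alpha b_\alpha^\sharp E_\la$, and this
vanishes on the orbit.

{\bf Step 2: two auxiliary facts.} Let $S\in H_m$ be the $q$-symmetrizer. The
first fact is that, for any polynomial $F$ in the $X_a$ over $Z$,
\begin{equation}
FS=0\quad\Longrightarrow\quad F[\ii]=0\ \text{ for all }\ii\in\{1,\dots,p\}^m.
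\label{FS}
\end{equation}
To see this, take $\ka$ admissible. As $K_{(m)\kk}=1$, each module $M^{\nu/\ka}$
contains a non-zero vector $v=Sv$. If $i_a\ne i_{a+1}$ and $\ii'$ is obtained from
$\ii$ by interchanging these entries, then $R_a$ acts on the span of $v_\ii$ and
$v_{\ii'}$ by a matrix with both off-diagonal entries non-zero. Since $R_av=qv$,
the coordinates of $v$ at $\ii$ and $\ii'$ vanish simultaneously. Hence none of
the coordinates vanishes, and (\ref{FS}) follows from (\ref{diag}) by density.

For the second fact, split $1,\dots,m$ into consecutive blocks of sizes
$a_1,\dots,a_l$. Let $A$ be the product of the $q$-antisymmetrizers of the blocks
and let $z_\la\in H_m$ be the central idempotent of type $\la$. Let $\mathcal Q$
be the ring of polynomials in the $X_a$ over $\CC$ which are symmetric in each
block. Put $\Delta=\prod(X_b-q^2X_a)$, the product being over all $a<b$ in the
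same block. We claim that
\begin{equation}
A\,\CC[X_1,\dots,X_m]\,S=\Delta\,\mathcal Q\,S,\qquad
A\Delta S=z_\la\Delta S=\Delta S. \label{Specht}
\end{equation}
By (\ref{Bern}), the Hecke algebra acts on the expressions $FS$ through its
polynomial representation
$$
F\mapsto qF^{(a)}+\zeta X_{a+1}\frac{F-F^{(a)}}{X_{a+1}-X_a},
$$
in which the $X_a$ are independent variables. This representation preserves the
degree and becomes the permutation action at $q=1$. The idempotents $A$ and
$Az_\la$ are regular both at our $q$ and at $q=1$. So in each degree they have
the same ranks as for the symmetric group. A direct check shows that the $a$-th
generator acts by $-q^{-1}$ on $(X_{a+1}-q^2X_a)F$ whenever $F=F^{(a)}$. Hence
$\Delta\mathcal Q$ lies in the image of $A$, and by the rank count it is the whole
image. In the degree of $\Delta$ this image is a line. The rank of $Az_\la$ in
this degree is also one, since at $q=1$ the polynomial $\Delta$ is the Specht
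polynomial of shape $\la$. This proves (\ref{Specht}).

{\bf Step 3: necessity.} Suppose that $g^\sharp E_\la$ vanishes on $\LL^c$. By
Proposition \ref{prop:split} it lies in $\mm\EE_m$. As $g^\sharp$ is central in
$\EE_m$ and $z_\la\in H_mE_\la H_m$, we also have $g^\sharp z_\la\in\mm\EE_m$.
Then (\ref{Specht}) gives
$$
g^\sharp\Delta S=A\,g^\sharp z_\la\,\Delta S\in\mm\,A\,\EE_mS=
\Delta\,\mm\,\mathcal Q\,S .
$$
If no block of a sequence $\ii$ contains a repeated entry, then
$\Delta[\ii]\ne0$. By (\ref{FS}), there is thus a polynomial $F\in\mm\mathcal Q$
such that $g^\sharp[\ii]=F[\ii]$ for all such sequences.

Take any $u_1,\dots,u_l\in\Sg_p$ and put $w_0=1$,
$w_j=u_1\pi^{a_1}\cdots u_j\pi^{a_j}$. Write $w_j\in\tau^{\kk(j)}\Sg_p$. The
vector $\kk(j)-\kk(j-1)$ consists of zeros and $a_j$ ones. Let the $j$-th block
of $\ii$ list the positions of these ones. At this sequence $g^\sharp$ takes the
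value $w_l(g)$, and the $s$-th power sum of the $j$-th block of variables takes
the value $(w_j(y_s)-w_{j-1}(y_s))/(q^{2s}-1)$. These power sums generate
$\mathcal Q$. Hence
$$
w_l(g)=\sum_\alpha g_{\alpha0}\,w_1(g_{\alpha1})\cdots w_l(g_{\alpha l})
$$
with some $g_{\alpha0}\in\mm$ and $g_{\alpha j}\in Z$ which do not depend on
$u_1,\dots,u_l$. In other words, the equality
\begin{equation}
D_1\pi^{a_1}\cdots D_l\pi^{a_l}g=\sum_\alpha g_{\alpha0}\,
D_1\pi^{a_1}\Bigl(g_{\alpha1}\,D_2\pi^{a_2}\bigl(g_{\alpha2}\cdots
D_l\pi^{a_l}(g_{\alpha l})\cdots\bigr)\Bigr) \label{BS}
\end{equation}
holds for $D_j=u_j$. It remains true for $D_j=\varphi_ju_j$ with rational
functions $\varphi_j$, since both sides are then multiplied by
$\prod_jw_{j-1}(\varphi_j)$. Both sides are additive in each $D_j$, so we may
take $D_j=\dd_{u_j}$. With this choice the right hand side lies in $\mm\PP$ and
vanishes at $c$. Thus $(\dd_wg)(c)=0$ if $u_{l+1}=1$ in (\ref{redw}). If
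$u_{l+1}\ne1$, then $\dd_wg=0$ because $g$ is symmetric.
\end{pf}

\section{The minimal polynomial on an arbitrary orbit}
\label{sec:min}

The functional $g\mapsto(\dd_wg)(c)$ involves many points of $\CC^p$. We replace
it by a functional supported at a single point. The construction is modelled on
the polynomial representation of quiver Hecke algebras \cite{KL}.

Let $\ww=s_{i_1}\cdots s_{i_n}\pi^m$ be a word, not necessarily reduced, with the
product $w$. Put
$$
c^{(j)}=c\circ s_{i_1}\cdots s_{i_j},\qquad v_j=s_{i_{j+1}}\cdots s_{i_n}\pi^m .
$$
Call the $j$-th letter {\it resonant} if $c^{(j)}=c^{(j-1)}$. Set
$D_j=\dd_{i_j}$ for a resonant letter and $D_j=s_{i_j}$ otherwise, and define
$$
\delta_\ww(g)=(D_1\cdots D_n\pi^mg)(c).
$$
For the fixed reduced word of $w$ we write $\delta_w$.

Pairs of integers will be taken up to a simultaneous shift by a multiple of $p$.
An inversion of $w$ is a pair $a<b$ with $w(a)>w(b)$. We call it resonant if
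$c_{w(a)}=c_{w(b)}$, and denote the number of resonant inversions by
$\ell_c(w)$. Say that the $j$-th letter of $\ww$ {\it crosses} the pair
$\{v_j^{-1}(i_j),v_j^{-1}(i_j+1)\}$. The letter is resonant exactly when
$c\circ w$ takes equal values on this pair. The inversions are the pairs crossed
an odd number of times, and in a reduced word no pair is crossed twice. So any
word for $w$ has at least $\ell_c(w)$ resonant letters, and a reduced word has
exactly this number. Finally, put
$$
y=\mu_1+\dots+\mu_p,\qquad \gamma_w=\delta_w\bigl(y^{\ell_c(w)}\bigr).
$$

\begin{lemma}\label{lem:delta}
{\rm (i)} If $\ww$ has exactly $\ell_c(w)$ resonant letters, then
$\delta_\ww\doteq\delta_w$. Otherwise $\delta_\ww=0$.

{\rm (ii)} There are numbers $b_{wv}$ with $b_{ww}\ne0$ such that
$\delta_w(g)=\sum_{v\le w}b_{wv}(\dd_vg)(c)$ for all $g\in\PP$.

{\rm (iii)} Let $h=\ell_c(w)$. For any polynomial $f$ in one variable,
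$$
\delta_w(f(y))=\frac{\gamma_w}{h!}\,f^{(h)}\bigl(y(c\circ w)\bigr).
$$
\end{lemma}

\begin{pf}
(i) By the theorem of Tits, $\ww$ can be brought to the fixed reduced word by
braid moves and by deleting pairs $s_is_i$. A braid move preserves the number of
resonant letters, and preserves $\delta_\ww$ up to $\doteq$. This is clear for
commuting letters. In a move of length three, either all letters are resonant,
or none, or exactly one. The first two cases are the braid relations. The third
follows from
$$
\dd_is_{i+1}s_i=s_{i+1}s_i\dd_{i+1},\qquad
s_i\dd_{i+1}s_i=s_{i+1}\dd_is_{i+1},\qquad
s_is_{i+1}\dd_i=\dd_{i+1}s_is_{i+1}.
$$
Deleting a non-resonant pair $s_is_i$ changes nothing. A resonant pair is met in
the process exactly when $\ww$ has more than $\ell_c(w)$ resonant letters, and
then $\delta_\ww=0$ because $\dd_i^2=0$.

(ii) Use (\ref{Leib}) to express the non-resonant letters through divided
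differences and to move all polynomial coefficients to the left. Proper subwords
contribute operators $\dd_v$ with $v<w$. The coefficient of $\dd_w$ takes at $c$
the value $\prod(c^{(j-1)}_{i_j+1}-c^{(j-1)}_{i_j})$, the product being over the
non-resonant letters. It is non-zero.

(iii) The operator $D_j$ sends a homogeneous polynomial in $\mu-c^{(j)}$ to a
homogeneous polynomial in $\mu-c^{(j-1)}$. It lowers the degree by one if the
letter is resonant, and preserves the degree otherwise. So $\delta_w(g)$ depends
only on the term of degree $h$ in the Taylor expansion of $g$ at $c\circ w$.
\end{pf}

We now compute $\gamma_w$ by a Chevalley type recursion. The set
$\{np+1,\dots,np+p\}$ will be called the $n$-th {\it window}. We say that $w$ is
{\it separated} if none of its resonant inversions lies inside a window.

\begin{lemma}\label{lem:pos}
We have $\gamma_w=(1-q^{-2})^{\ell_c(w)}Q_w(q^2)$, where $Q_w$ is a Laurent
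polynomial with non-negative integer coefficients, which is non-zero if $w$ is
separated. If $w$ is separated and $\ell_c(w)>0$, there is a separated $w'<w$
with $c\circ w'=c\circ w$ and $\ell_c(w')=\ell_c(w)-1$. If $w$ is separated and
$\ell_c(w)\le1$, then $\gamma_w\ne0$.
\end{lemma}

\begin{pf}
We use induction on $h=\ell_c(w)$. For $h=0$ we have $\gamma_w=1$. Let $h>0$, let
$\ww$ be the reduced word of $w$, and put $\tilde y=y-y(c\circ w)$. By Lemma
\ref{lem:delta}(iii), $\gamma_w=\delta_w(\tilde y^h)$. Move one factor
$\tilde y$ to the left by (\ref{Leib}). As $(w\tilde y)(c)=0$, we get
\begin{equation}
\gamma_w=\sum_{j\ \rm resonant}\dd_{i_j}(v_jy)\cdot
\delta_{\ww\setminus j}\bigl(\tilde y^{\,h-1}\bigr), \label{Chev}
\end{equation}
where $\ww\setminus j$ is $\ww$ with the $j$-th letter deleted. Deleting a
resonant letter does not affect the points $c^{(i)}$. So $\ww\setminus j$ has
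$h-1$ resonant letters, and its product $w'$ satisfies $c\circ w'=c\circ w$. By
Lemma \ref{lem:delta}, the second factor in (\ref{Chev}) is
$\doteq\gamma_{w'}$ if $\ell_c(w')=h-1$, and is zero otherwise.

Let $v_j^{-1}(i_j)$ and $v_j^{-1}(i_j+1)$ lie in the windows $\alpha$ and
$\beta$. Then $\alpha\le\beta$ because $\ww$ is reduced, and
$$
\dd_{i_j}(v_jy)=q^{-2\alpha}-q^{-2\beta}=(1-q^{-2})\sum_{\alpha\le n<\beta}q^{-2n}.
$$
Thus (\ref{Chev}) defines a polynomial $Q_w$ with non-negative integer
coefficients.

Suppose that $w$ is separated, and let $j$ be the leftmost resonant letter. For
it $\alpha<\beta$. The other resonant letters stand to its right, so in
$\ww\setminus j$ they cross the same distinct pairs as in $\ww$. Hence the
resonant inversions of $w'$ are those of $w$ with one removed. Therefore $w'$ is
separated and $\ell_c(w')=h-1$, and by induction this term makes a non-zero
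contribution to $Q_w$. If $h=1$, it is the only term, and
$\gamma_w\doteq q^{-2\alpha}-q^{-2\beta}\ne0$.
\end{pf}

Let $w_\kk$ be the shortest element of $\tau^\kk\Sg_p$. Its values
$w_\kk(1)<\dots<w_\kk(p)$ are the numbers $i+pk_i$ in increasing order, so
$w_\kk$ is separated. For $1\le i,j\le p$, the value $j$ is taken in the window
$-k_j$, and the value $i+pa$ in the window $a-k_i$. If $j<i+pa$, these two values
form an inversion exactly when $a<k_i-k_j$. Hence
\begin{equation}
\ell_c(w_\kk)=n_c(\kk)-\#\{i<j:\ k_i>k_j,\ c_i=c_j\}, \label{lc}
\end{equation}
with $n_c(\kk)$ as in (\ref{closed}).

\begin{theorem}\label{th:B}
Let $R$ be an even Hecke symmetry of rank $p$, let $\la$ have at most $p$ rows,
and let $c\in\CC^p$ be arbitrary.

{\rm (i)} The minimal polynomial of $L_\la$ on the orbit $\LL^c$ is
\begin{equation}
{\rm lcm}\,\bigl\{(x-\mu_\kk(c))^{1+\ell_c(w_\kk)}:\
\kk\in\wt(\la),\ \gamma_{w_\kk}\ne0\bigr\}. \label{general}
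\end{equation}
It divides the polynomial {\rm(\ref{closed})}.

{\rm (ii)} Suppose that $q^2$ is not a root of a non-zero polynomial with
non-negative integer coefficients; for instance, let $q^2$ be positive or
transcendental. Then the minimal polynomial is equal to {\rm(\ref{closed})}.

{\rm (iii)} Without the assumption of {\rm(ii)}, the roots of the minimal
polynomial are exactly the numbers $\mu_\kk(c)$, $\kk\in\wt(\la)$. They are all
simple if and only if
\begin{equation}
c_j\ne q^{2a}c_i\qquad\text{for all }i\ne j\text{ and }0\le a<\la_1-\la_p.
\label{nonres}
\end{equation}
\end{theorem}

\begin{pf}
Let $\la\vdash m$ and $\eta=q^{2-2m}/(q^2-1)$. For $f\in\CC[x]$ put
$g=f(\eta(y-y(c)))\in Z$. On the orbit we have $f(L_\la)=g^\sharp E_\la$. By
Proposition \ref{prop:crit} and Lemma \ref{lem:delta}(ii), this matrix vanishes
if and only if $\delta_w(g)=0$ for all $w\in\Omega_\la$. Since $g$ is symmetric,
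$\dd_vg=0$ unless $v$ is one of the $w_\kk$. By the same triangularity, it is
therefore equivalent to require $\delta_w(g)=0$ only for $w=w_\kk$,
$\kk\in\wt(\la)$.

For $w\in\tau^\kk\Sg_p$ we have $\eta(y(c\circ w)-y(c))=\mu_\kk(c)$. By Lemma
\ref{lem:delta}(iii), the condition $\delta_w(g)=0$ reads
\begin{equation}
\gamma_w\,f^{(\ell_c(w))}(\mu_\kk(c))=0. \label{cond}
\end{equation}
The polynomial (\ref{general}) satisfies (\ref{cond}) for all $w=w_\kk$, so it
annihilates $L_\la$. Conversely, if $f$ annihilates $L_\la$, then all multiples
of $f$ satisfy (\ref{cond}). Hence
\begin{equation}
(x-\mu_\kk(c))^{1+\ell_c(w)}\ \text{ divides }f\quad
\text{whenever }w\in\tau^\kk\Sg_p\subset\Omega_\la\text{ and }\gamma_w\ne0.
\label{div}
\end{equation}
This proves that (\ref{general}) is minimal. It divides (\ref{closed}) by
(\ref{lc}).

The permutations fixing $c$ preserve $\wt(\la)$, $\mu_\kk(c)$ and $n_c(\kk)$.
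Using them, we can arrange that $k_i\le k_j$ whenever $i<j$ and $c_i=c_j$. For
such a weight (\ref{lc}) gives $\ell_c(w_\kk)=n_c(\kk)$. Under the assumption of
(ii), all $\gamma_{w_\kk}$ are non-zero by Lemma \ref{lem:pos}. This proves (ii).

For (iii), start from $w_\kk$ with $\kk$ arranged as above, and apply the passage
from $w$ to $w'$ of Lemma \ref{lem:pos} repeatedly. We stay in $\Omega_\la$ and
do not change the point $c\circ w$, so we do not change the corresponding root.
We arrive at a separated element with $\ell_c=0$. If $n_c(\kk)>0$, we also meet
one with $\ell_c=1$. For both of them $\gamma\ne0$. By (\ref{div}), $\mu_\kk(c)$
is a root, and it is a multiple root if $n_c(\kk)>0$. Together with (i), this
shows that all the roots are simple if and only if $n_c$ vanishes on $\wt(\la)$.
For $i\ne j$ the maximum of $k_i-k_j$ on $\wt(\la)$ is $\la_1-\la_p$, so this
condition is (\ref{nonres}).
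\end{pf}

Thus $L_\la$ has a spectral decomposition into idempotents on $\LL^c$ exactly
under condition (\ref{nonres}). To apply the theorem to the matrix
$\bar L_{(m)}$ on an orbit of the modified REA with eigenvalues $\bar c_i$, one
puts $c_i=\bar c_i-\hbar\zeta^{-1}$ and shifts the roots as in Corollary
\ref{cor:conj}.

\begin{example}{\rm
The conjectured identity need not be minimal on an orbit with distinct
eigenvalues. Let $q$ be transcendental, $p=m=3$ and $c=(1,q^2,q^4)$. The root
$q^{-4}(1+q^2+q^4)$ of $\ch_{(3)}$ comes from the four weights $(3,0,0)$,
$(2,0,1)$, $(1,2,0)$ and $(1,1,1)$. For them $n_c$ equals $2,1,1,0$ respectively.
So this root has multiplicity four in $\ch_{(3)}$ and multiplicity three in the
minimal polynomial.}
\end{example}

\begin{example}{\rm
The assumption in Theorem \ref{th:B}(ii) cannot be dropped. On the nilpotent
orbit $c=0$ the polynomial (\ref{closed}) is $x^{1+\sum_{i<j}(\la_i-\la_j)}$.
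For $p=3$ and $\la=(2)$ this is $x^5$. Put $e_1=X_1+X_2$ and $e_2=X_1X_2$. On
this orbit $X_1^3=0$. Since $X_1^3=(e_1^2-e_2)X_1-e_1e_2$ and
$(1+q^2)SX_1S=e_1S$, we obtain
$$
0=(1+q^2)\,SX_1^3S=\bigl(e_1^3-(2+q^2)\,e_1e_2\bigr)S .
$$
Hence $L_{(2)}^3=0$ when $q^2=-2$. This agrees with Theorem \ref{th:B}(i): for
$\kk=(0,2,0)$ we have $w_\kk=s_1s_3s_2\pi^2$ and
$\gamma_{w_\kk}\doteq\dd_1\dd_3\dd_2\pi^2(y^3)=(q^2-1)^3(q^2+2)$.}
\end{example}

\begin{thebibliography}{GPS4}

\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti, {\it Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BGG]{BGG} I.~Bernstein, I.~Gelfand, S.~Gelfand, Schubert cells and
cohomology of the spaces $G/P$, Russian Math. Surveys 28 (1973), no.~3, 1--26.

\bibitem[CK]{CK} S.~Cautis, J.~Kamnitzer, Quantum K-theoretic geometric Satake,
arXiv:1509.00112.

\bibitem[E]{E} B.~Elias, Quantum Satake in type A: part I, arXiv:1403.5570.

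\bibitem[ET]{ET} B.~Elias, K.~P.~Thomas, Quantum Satake in type A: the general
and generic case, arXiv:2609.23253.

\bibitem[GLS]{GLS} D.~Gurevich, R.~Leclercq, P.~Saponov, $q$-Index on braided
non-commutative spheres, arXiv:math/0207268.

\bibitem[GPS1]{GPS1} D.~Gurevich, P.~Pyatov, P.~Saponov, Hecke symmetries and
characteristic relations on reflection equation algebras, arXiv:q-alg/9605048.

\bibitem[GPS2]{GPS2} D.~Gurevich, P.~Pyatov, P.~Saponov, Cayley-Hamilton theorem
for quantum matrix algebras of $GL(m|n)$ type, arXiv:math/0412192.

\bibitem[GPS3]{GPS3} D.~Gurevich, P.~Pyatov, P.~Saponov, Representation theory of
(modified) Reflection Equation Algebra of $GL(m|n)$ type, arXiv:math/0612815.

\bibitem[GPS4]{GPS4} D.~Gurevich, P.~Pyatov, P.~Saponov, Spectral
parameterization for power sums of a quantum supermatrix, Theoret. and Math.
Phys. 159 (2009).

\bibitem[GS]{GS} D.~Gurevich, P.~Saponov, Geometry of non-commutative orbits
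related to Hecke symmetries, arXiv:math/0411579.

\bibitem[GSZ]{GSZ} D.~Gurevich, P.~Saponov, M.~Zaitsev, Representations of
spectrum of $GL(m)$ type quantum matrices, arXiv:2601.11306.

\bibitem[GZB]{GZB} M.~Gould, R.~Zhang, A.~Bracken, Generalized Gel'fand
invariants and characteristic identities for quantum groups, J. Math. Phys. 32
(1991), 2298--2303.

\bibitem[IO]{IO} A.~Isaev, O.~Ogievetsky, On Baxterized solutions of reflection
equation and integrable chain models, Nuclear Phys. B 760 (2007), 167--183.

\bibitem[J]{J} L.~Jones, Centers of generic Hecke algebras, Trans. Amer. Math.
Soc. 317 (1990), 361--392.

\bibitem[KK]{KK} B.~Kostant, S.~Kumar, The nil Hecke ring and cohomology of $G/P$
for a Kac-Moody group $G$, Adv. Math. 62 (1986), 187--237.

\bibitem[KL]{KL} M.~Khovanov, A.~Lauda, A diagrammatic approach to
categorification of quantum groups I, Represent. Theory 13 (2009), 309--347.

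\bibitem[Ko]{Ko} B.~Kostant, On the tensor product of a finite and an infinite
dimensional representation, J. Funct. Anal. 20 (1975), 257--285.

\bibitem[KP]{KP} V.~Kac, D.~Peterson, Generalized invariants of groups generated
by reflections, in: {\it Geometry today}, Progr. Math. 60, Birkh\"auser, 1985.

\bibitem[Ma]{Ma} I.~Macdonald, {\it Symmetric functions and Hall polynomials},
2nd edition, Oxford University Press, 1995.

\bibitem[Mu]{Mu} A.~Mudrov, Vector bundles on quantum conjugacy classes,
arXiv:2201.04568.

\bibitem[OO]{OO} H.~Oda, T.~Oshima, Minimal polynomials and annihilators of
generalized Verma modules of the scalar type, arXiv:math/0411006.

\bibitem[Ra]{Ra} A.~Ram, Skew shape representations are irreducible, Contemp.
Math. 325 (2003), 161--189.

\bibitem[So]{So} W.~Soergel, Kategorie $\mathcal O$, perverse Garben und Moduln
\"uber den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990), 421--445.

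\bibitem[St]{St} J.~Stembridge, A characterization of supersymmetric polynomials,
J. Algebra 95 (1985), 439--444.

\end{thebibliography}

\end{document}
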